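\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ft}{\mathcal{F}_{t}}
\newcommand{\Mone}{\mathscr{M}_{1}}
\DeclareMathOperator{\diver}{div}

\title[Catino's rigidity theorem for quadratic functionals]{A short proof of Catino's rigidity theorem for\\ quadratic functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catino proved that a metric of non-negative sectional curvature on a closed manifold is Einstein if it is critical, at fixed volume, for $\int (|Ric|^{2}+tR^{2})\,dV$ with $t<-1/2$. We give a proof which needs no algebraic curvature estimate. A one-line identity writes the first variation along the trace-less Ricci tensor as a sum of squares, whose coefficients are visibly non-negative. The same formula yields short proofs of Catino's classification for $t=-1/2$ and of an extension due to Bernardini.
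\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout the paper $M^{n}$ is a closed connected manifold of dimension $n\geq 3$, and $\Mone(M^{n})$ is the space of its smooth metrics of unit volume. We write $Ric$, $R$ and $E=Ric-\frac{1}{n}Rg$ for the Ricci tensor, the scalar curvature and the trace-less Ricci tensor of a metric $g$. For $t\in\RR$ we consider
$$
\Ft \,=\, \int |Ric|^{2}\, dV + t \int R^{2}\, dV \,.
$$
The study of such functionals goes back to Berger~\cite{berger}; see also~\cite[Chapter 4]{besse} and~\cite{gurvia}. Einstein metrics are critical for every $\Ft$ on $\Mone(M^{n})$, but there are other critical points, and one looks for curvature conditions which exclude them. The subject of this note is the following result of Catino~\cite[Theorem 1.1]{cat}.

\begin{teo}\label{t-main}
Let $t<-1/2$ and let $g$ be critical for $\Ft$ on $\Mone(M^{n})$. If $g$ has non-negative sectional curvature, then it is Einstein.
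\end{teo}

The range of $t$ is sharp, since the product of a round two-sphere and a flat torus is critical for $\mathcal{F}_{-1/2}$. Catino also determined all the exceptions at this endpoint~\cite[Theorem 1.2]{cat}.

\begin{teo}\label{t-half}
Let $g$ be critical for $\mathcal{F}_{-1/2}$ on $\Mone(M^{n})$. If $g$ has non-negative sectional curvature and is not Einstein, then its universal cover is isometric to $\Sph^{2}\times\RR^{n-2}$ or, when $n=4$, possibly to $\Sph^{2}\times\Sph^{2}$. Here the spheres are round, of suitable radii.
\end{teo}

The proof of Theorem~\ref{t-main} in~\cite{cat} has two steps. First, the Euler--Lagrange equation is rewritten in terms of $E$ and integrated against $E$. Then the resulting curvature term is bounded by the sharp estimate
\begin{equation}\label{eq-old}
R_{ikjl}E_{ij}E_{kl} \,\leq\, \frac{n-2}{2n}\,R\,|E|^{2} \,,
\end{equation}
which is the core of the argument~\cite[Proposition 3.1]{cat}. To obtain it, one splits $|E|^{2}$ along each coordinate plane, applies the Cauchy--Schwarz inequality to the remaining $n-2$ eigenvalues, and completes a square. Theorem~\ref{t-half} takes further work: one returns to the Euler--Lagrange equation, commutes derivatives, solves a quadratic equation for the Ricci eigenvalues and discusses their multiplicities according to the dimension.

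More recently, Bernardini~\cite[Theorem 1]{ber} allowed some negative curvature.

\begin{teo}\label{t-lower}
Let $t\leq-1/2$ and let $g$ be critical for $\Ft$ on $\Mone(M^{n})$. If all sectional curvatures of $g$ are greater than $\frac{1+2t}{(n-2)^{2}}R$, then $g$ is Einstein.
\end{teo}

His proof takes a convex combination of two estimates from~\cite[Proposition 2.1]{cat2}, both involving $\operatorname{tr}E^{3}$, and then optimizes over a five-parameter family of auxiliary tensors with computer assistance.

\medskip

We keep Catino's idea of testing the equation against $E$, and we remove the need for the second step. The observation is that the zero order term of the equation, if it is \emph{not} split into trace-less and scalar parts, is the Laplacian of a weighted graph applied to the vector of Ricci eigenvalues, up to a multiple of $g$. This is identity~\eqref{eq-key} below. Pairing with $E$ then gives a sum of squares, and for $t\leq -1/2$ each weight is a non-negative combination of sectional curvatures. Neither~\eqref{eq-old} nor any substitute for it is needed, and the equality case can be read off from the weights.

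Some of the ingredients are classical. The rearrangement into squared differences of eigenvalues is the one used for the Weitzenb\"ock term of a symmetric two-tensor by Berger and Ebin~\cite{berebin}, and in the usual proof of Chebyshev's sum inequality. The partial sum of sectional curvatures used to obtain~\eqref{eq-weights} is the bi-Ricci curvature of Shen and Ye~\cite{shenye}. The relation between our formula and the estimates of~\cite{cat,cat2,ber} is described in Remark~\ref{r-compare}.

The proof of Theorem~\ref{t-main} consists of Section~\ref{s-euler} and the first paragraph of Section~\ref{s-nonneg}. It quotes only the textbook formula for the gradient of $\Ft$ and the contracted Bianchi identity.

\section{An integral identity for $\Ft$}\label{s-euler}

Our conventions are $\Delta=\operatorname{tr}\nabla^{2}$ and $R_{ij}=R_{ikjk}$ in an orthonormal frame. By~\cite[Proposition 4.66]{besse}, the $L^{2}$-gradient of $\Ft$ is
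$$
-\Delta Ric+(1+2t)\nabla^{2}R-2Q+\tfrac{1}{2}\big(|Ric|^{2}+tR^{2}-(1+4t)\Delta R\big)g\,,
$$
where $Q_{ij}=R_{ikjl}R_{kl}+tRR_{ij}$. At a critical point on $\Mone(M^{n})$ the gradient is a multiple of $g$. Hence
\begin{equation}\label{eq-el}
-\Delta Ric+(1+2t)\nabla^{2}R-2Q\,=\,f g
\end{equation}
for some function $f$, whose value plays no role.

At a given point, let $e_{1},\ldots,e_{n}$ be an orthonormal basis of eigenvectors of $Ric$, with eigenvalues $\mu_{1},\ldots,\mu_{n}$. Let $\sigma_{ij}$ be the sectional curvature of the plane $e_{i}\wedge e_{j}$, and put $\sigma_{ii}=0$, so that $\mu_{i}=\sum_{j}\sigma_{ij}$. Define the symmetric weights
$$
w_{ij}\,=\,n\sigma_{ij}-\mu_{i}-\mu_{j}-tR\,.
$$
Sums involving $\mu_{i}$, $\sigma_{ij}$ or $w_{ij}$ will always be written explicitly.

\begin{prop}\label{p-id}
Let $t\in\RR$. Every critical metric for $\Ft$ on $\Mone(M^{n})$ satisfies
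\begin{equation}\label{eq-id}
\int\Big(|\nabla E|^{2}-\frac{(n-2)(1+2t)}{2n}|\nabla R|^{2}+\frac{2}{n}\sum_{i<j}w_{ij}(\mu_{i}-\mu_{j})^{2}\Big)\,dV\,=\,0\,,
\end{equation}
and the integrand is a smooth function on $M^{n}$.
\end{prop}

\begin{proof}
Take the inner product of~\eqref{eq-el} with $E$ and integrate by parts. Since $\operatorname{tr}E=0$ and, by the Bianchi identity, $\diver E=\frac{n-2}{2n}\nabla R$, the result is
$$
\int\Big(|\nabla E|^{2}-\frac{(n-2)(1+2t)}{2n}|\nabla R|^{2}-2\langle Q,E\rangle\Big)\,dV\,=\,0\,.
$$
Now $Q(e_{i},e_{i})=\sum_{j}\sigma_{ij}\mu_{j}+tR\mu_{i}$. Thus, for each fixed $i$,
\begin{equation}\label{eq-key}
\begin{split}
\sum_{j}w_{ij}(\mu_{i}-\mu_{j})
&\,=\,n\Big(\mu_{i}^{2}-\sum_{j}\sigma_{ij}\mu_{j}\Big)-\big(n\mu_{i}^{2}-|Ric|^{2}\big)-tR\,(n\mu_{i}-R)\\
&\,=\,-n\,Q(e_{i},e_{i})+|Ric|^{2}+tR^{2}\,.
\end{split}
\end{equation}
Multiply by $E(e_{i},e_{i})=\mu_{i}-R/n$ and sum over $i$. On the left, group the term $(i,j)$ with the term $(j,i)$; on the right, use that $E$ is diagonal and trace-less. We get
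$$
\sum_{i<j}w_{ij}(\mu_{i}-\mu_{j})^{2}\,=\,-n\,\langle Q,E\rangle\,,
$$
which proves both assertions.
\end{proof}

To see the sign of the weights, fix $i\neq j$. In the sum $R/2=\sum_{k<l}\sigma_{kl}$, the pairs $\{k,l\}$ which meet $\{i,j\}$ contribute $\mu_{i}+\mu_{j}-\sigma_{ij}$. Therefore
\begin{equation}\label{eq-weights}
w_{ij}\,=\,(n-1)\,\sigma_{ij}+\sum_{\substack{k<l\\ k,l\notin\{i,j\}}}\sigma_{kl}\,-\Big(t+\frac{1}{2}\Big)R\,.
\end{equation}

\section{Critical metrics of non-negative sectional curvature}\label{s-nonneg}

\begin{proof}[Proof of Theorem~\ref{t-main}]
By~\eqref{eq-weights} we have $w_{ij}\geq-(t+\frac12)R\geq0$ for $i\neq j$. So every term in the integrand of~\eqref{eq-id} is non-negative, and must vanish everywhere. If $\mu_{i}\neq\mu_{j}$ at some point, then $R>0$ there, because $Ric\geq0$. But then $w_{ij}(\mu_{i}-\mu_{j})^{2}>0$, a contradiction. Hence $E\equiv0$. Since the term in $|\nabla R|^{2}$ vanishes as well, $R$ is constant and $g$ is Einstein.
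\end{proof}

For the endpoint we use de Rham's theorem~\cite{derham}: if the tangent bundle of a complete simply connected Riemannian manifold is an orthogonal sum of parallel distributions, then the manifold splits accordingly as a Riemannian product.

\begin{proof}[Proof of Theorem~\ref{t-half}]
For $t=-1/2$ the terms in~\eqref{eq-id} are still non-negative. Hence $\nabla E=0$, and $w_{ij}=0$ whenever $\mu_{i}\neq\mu_{j}$. By the Bianchi identity $R$ is constant, so $Ric$ is parallel. Its eigenspaces split the universal cover into Einstein factors of dimensions $n_{1},\ldots,n_{m}$, with distinct Einstein constants $\alpha_{1},\ldots,\alpha_{m}\geq0$. Since $g$ is not Einstein, $m\geq2$.

If $e_{i}$ and $e_{j}$ are tangent to different factors, then $\sigma_{ij}=0$. Thus $w_{ij}=0$ says that $\alpha_{a}+\alpha_{b}=R/2$ for all $a\neq b$. This forces $m=2$, and from $R=n_{1}\alpha_{1}+n_{2}\alpha_{2}$ we obtain
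$$
(n_{1}-2)\,\alpha_{1}+(n_{2}-2)\,\alpha_{2}\,=\,0\,.
$$
A one-dimensional factor has $\alpha_{a}=0$, so both summands are non-negative, and both vanish. A factor with $\alpha_{a}>0$ is therefore a complete simply connected surface of constant positive curvature, that is, a round $\Sph^{2}$. A factor with $\alpha_{a}=0$ is Ricci-flat with non-negative sectional curvature, hence flat, hence Euclidean. As $\alpha_{1}\neq\alpha_{2}$, at least one of the two factors is a sphere.
\end{proof}

\begin{rem}\label{r-compare}
The earlier estimates can be located in~\eqref{eq-weights}. After multiplication by $(\mu_{i}-\mu_{j})^{2}$ and summation over $i<j$, the quantities $\sigma_{ij}$ and $\sum\sigma_{kl}$ give the deficits in the two inequalities of~\cite[Proposition 2.1]{cat2}, for non-negative sectional curvature. Combining those inequalities in the ratio $(n-1):1$, a special case of the procedure in~\cite{ber}, cancels their cubic terms and gives~\eqref{eq-old}. Identity~\eqref{eq-key} reaches the exact total directly, so that neither inequality has to be proved and no cubic term has to be cancelled.
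\end{rem}

\section{Critical metrics with sectional curvature bounded from below}\label{s-lower}

\begin{proof}[Proof of Theorem~\ref{t-lower}]
As in~\cite{ber}, we now make use of the term $|\nabla E|^{2}$. The Ricci identity reads
$$
\nabla_{k}\nabla_{j}E_{ik}\,=\,\nabla_{j}\nabla_{k}E_{ik}+R_{jl}E_{il}-R_{ikjl}E_{kl}\,.
$$
In the basis $\{e_{i}\}$, the contraction of the last two terms with $E_{ij}$ equals $\sum_{i<j}\sigma_{ij}(\mu_{i}-\mu_{j})^{2}$. Integrating by parts, we find
$$
\int|\nabla E|^{2}\,dV\,\geq\,\int\nabla_{k}E_{ij}\nabla_{j}E_{ik}\,dV\,=\,\int\Big(|\diver E|^{2}-\sum_{i<j}\sigma_{ij}(\mu_{i}-\mu_{j})^{2}\Big)\,dV\,.
$$
Since $t\leq-1/2$, Proposition~\ref{p-id} then gives
$$
\int\sum_{i<j}\,(2w_{ij}-n\sigma_{ij})(\mu_{i}-\mu_{j})^{2}\,dV\,\leq\,0\,.
$$
By~\eqref{eq-weights}, the coefficient $2w_{ij}-n\sigma_{ij}$ equals $-(1+2t)R$ plus a sum of
$$
(n-2)+(n-2)(n-3)\,=\,(n-2)^{2}
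$$
sectional curvatures, counted with multiplicity. It is therefore positive by hypothesis. Hence $E\equiv0$, and $R$ is constant by the Bianchi identity.
\end{proof}

\end{document}
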